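\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
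\newcommand{\cW}{\mathcal W}

\title{Completeness of Root Functions\\ of Nonlocal Elliptic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unbounded operator on $L_2(G)$ generated by an elliptic equation of order $2m$ with positive principal symbol and general nonlocal conditions in a plane domain $G$. The support of the nonlocal terms may reach the points of conjugation, and their coefficients need not be small. The root functions are shown to be complete if the index is zero and a single homogeneous model problem in plane angles has no nonzero solution in $W_2^m$. For second-order equations, a necessary and sufficient condition is obtained: the resolvent has a definite exponential type $\tau\ge0$, the root functions are complete if $\tau=0$, and their closed span has infinite codimension if $\tau>0$. For the Laplacian with isometric transformations, completeness holds whenever the spectrum is not the whole plane. A homothety can destroy it.
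\end{abstract}

\section*{Introduction}

General completeness theorems for root functions (eigenfunctions and associated functions) of non-self-adjoint elliptic problems go back to M.~V.~Keldysh~\cite{Kel} and S.~Agmon~\cite{Ag}. A.~V.~Bitsadze and A.~A.~Samarskii~\cite{BS} introduced problems in which the boundary values of a solution are tied to its values inside the domain. The solvability theory of such problems is due mainly to A.~L.~Skubachevskii and P.~L.~Gurevich (see~\cite{Sk86,SkBook,GurBook}). In particular, Gurevich~\cite{Gur} proved that, in a plane domain, the operator $\bP$ defined on generalized solutions from $W_2^m(G)$ is Fredholm for all values of the nonlocal coefficients. Its spectrum is therefore either discrete or equal to $\mathbb C$. In the first case, one wants to know whether the root functions span $L_2(G)$ and whether the parabolic problem is well posed.

The spectrum and the root functions were studied for special classes of nonlocal problems~\cite{Sk82,Sk89,SkBook}, for strongly elliptic functional-differential operators~\cite{PS}, and for diffusions with jumps from the boundary~\cite{KLPT}. Problems with a large parameter were solved in weighted spaces in~\cite{GS}, provided that model operators are isomorphisms. For local problems with conical points, rays of minimal growth and completeness were also derived from the invertibility of model operators~\cite{EKS,GKM}. We know of no completeness theorem, and no necessary condition for completeness, for the class of problems in~\cite{Gur}. The difficulty lies at the points of conjugation. There the nonlocal terms are as strong as the local ones, the space $W_2^m$ may correspond to a forbidden weight, and even the index of $\bP$ is unstable~\cite{GurInd}.

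\smallskip

We assume that the principal symbol is positive and that the local boundary operators are normal (for $m=1$, normality is automatic). Otherwise, we keep the full generality of~\cite{Gur}. The results are as follows.

\begin{enumerate}
\item Suppose that the homogeneous model problem in plane angles, with the spectral parameter equal to $-1$, has only the trivial solution in $W_2^m$. If $\ind\bP=0$, then the spectrum is discrete and the root functions are complete. For nonlocal terms given by differential operators and transformations, $-\bP$ also generates an analytic semigroup (Theorem~\ref{thA}).

\item Let $m=1$, and let the spectrum differ from $\mathbb C$. Then there is a number $\tau\ge0$ such that
$$
\ln\|(\bP-\lambda)^{-1}\|=\tau\Re\sqrt{-\lambda}+o(|\lambda|^{1/2})
$$
along almost every ray. \emph{The root functions are complete if and only if $\tau=0$}, and otherwise their defect is infinite (Theorem~\ref{thB}). If the problem coincides with the model one near the points of conjugation, then the condition in item~1 is necessary as well as sufficient (Theorem~\ref{thC}).

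\item For the Laplacian and transformations that are isometric near the points of conjugation, the condition in item~1 holds for all complex coefficients (Corollary~\ref{corIso}). On the other hand, there is a uniquely solvable Bitsadze--Samarskii problem with one nonlocal term whose root functions have infinite defect (Example~\ref{exInc}).
\end{enumerate}

The condition in item~1 plays the role of the nondegeneracy of boundary conditions in Sturm--Liouville theory~\cite{Mar}. Our use of the Phragm\'en--Lindel\"of principle follows~\cite{Kel,Ag}. The idea of detecting incompleteness through the exponential type of a characteristic function is known for dissipative operators~\cite{GK}, delay equations~\cite{VL}, and rank-one perturbations~\cite{BY}. Three further steps are needed here: an estimate at the vertex that is valid for all coefficients (Lemma~\ref{lVertex}), a completeness argument that tolerates subexponential growth of the resolvent (Lemma~\ref{lComplete}), and a representation of the resolvent as a ratio of bounded functions almost up to the positive half-axis (Lemma~\ref{lRatio}).

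\section{Setting of Nonlocal Spectral Problems}

\subsection{Problem in a Bounded Domain}

We follow~\cite{Gur}. Let $G\subset\mathbb R^2$ be a bounded domain, and let $\cK=\{g_1,\dots,g_N\}\subset\partial G$. The set $\Gamma=\partial G\setminus\cK$ consists of open $C^\infty$ arcs $\Gamma_1,\dots,\Gamma_N$. Near $g_j$, in local polar coordinates, $G$ coincides with an angle $K_j=\{r>0,\ |\omega|<\omega_j\}$, where $0<\omega_j<\pi$. Write
$$
\rho(y)=\dist(y,\cK),\quad \cO_s=\{\rho<s\},\quad G(s)=G\setminus\overline{\cO_s},\quad \Gamma(s)=\Gamma\setminus\overline{\cO_s}.
$$
We denote the Sobolev spaces by $W^l=W_2^l$. A norm of a function without a subscript is the $L_2$ norm. For $\Gamma'\subset\Gamma$, put
$$
\cW(\Gamma')=\prod_{i=1}^N\prod_{\mu=1}^m W^{2m-\mu+1/2}(\Gamma_i\cap\Gamma'),
$$
where the norm of a trace is the infimum of the norms of its extensions in $W^{2m-\mu+1}(G)$.

All differential operators below have complex-valued coefficients that are infinitely smooth on $\overline G$.

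\begin{condition}\label{cEll}
The operator $P$ has order $2m$, and its principal symbol is positive for $y\in\overline G$ and $\xi\in\mathbb R^2\setminus\{0\}$. The operator $B_{i\mu0}$, $\mu=1,\dots,m$, has order $\mu-1$, and $\overline{\Gamma_i}$ is noncharacteristic for it.
\end{condition}

Put $\bB^0u=\{B_{i\mu0}u|_{\Gamma_i}\}$. Next, let finitely many transformations $\Omega_{is}$, $s\ge1$, be defined near the end points of $\Gamma_i$.

\begin{condition}\label{cTrans}
The map $\Omega_{is}$ takes each end point $g_j$ of $\Gamma_i$ to a point $g_l\in\cK$. In local coordinates, it is a rotation followed by a homothety, and it takes the side of $K_j$ corresponding to $\Gamma_i$ to a ray lying inside $K_l$.
\end{condition}

Let $B_{i\mu s}$ have order at most $\mu-1$, and let $\zeta$ be a smooth function equal to $1$ near $\cK$ and supported sufficiently close to $\cK$. The components of $\bB^1u$ are equal to
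$$
\sum_{s\ge1}\big(B_{i\mu s}(\zeta u)\big)\big(\Omega_{is}(y)\big)
$$
near the end points of $\Gamma_i$ and to zero elsewhere. Thus, $\bB^1u$ depends only on the germ of $u$ along a finite union $\Sigma$ of closed segments, where $\Sigma\subset G\cup\cK$.

The remaining nonlocal terms are described by a linear operator $\bB^2$.

\begin{condition}\label{cFar}
There are numbers $\varkappa_1>\varkappa_2>0$ and an open set $G'$ with $\overline{G'}\subset G$ such that
\begin{equation}\label{eqB2}
\|\bB^2u\|_{\cW(\Gamma)}\le C\|u\|_{W^{2m}(G(\varkappa_1))},\qquad
\|\bB^2u\|_{\cW(\Gamma(\varkappa_2))}\le C\|u\|_{W^{2m}(G')}
\end{equation}
whenever both right-hand sides are finite.
\end{condition}

Conditions~\ref{cEll}--\ref{cFar} are in force in the whole paper. Put $\bB=\bB^0+\bB^1+\bB^2$ and define an operator on $L_2(G)$ by
$$
\bP u=Pu,\qquad \Dom\bP=\{u\in W^m(G):\ Pu\in L_2(G),\ \bB u=0\}.
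$$
By~\cite[Theorem~2.1]{Gur}, the operator $\bP$ is closed and Fredholm.\footnote{In~\cite{Gur}, the set $\cK$ is taken to be a single orbit of the transformations. One can always achieve this by adding transformations with $B_{i\mu s}=0$.} Its domain is continuously embedded in $W^m(G)$, hence compactly in $L_2(G)$. Therefore, $\ind(\bP-\lambda)=\ind\bP$ for all $\lambda$, and the spectrum is either discrete or equal to $\mathbb C$. It can be discrete only if $\ind\bP=0$.

Write $\bR(\lambda)=(\bP-\lambda)^{-1}$. The \emph{root functions} are the nonzero elements of the spaces $\ker(\bP-\lambda)^l$, $l\ge1$. Their \emph{defect} is the codimension of their closed span in $L_2(G)$, and they are \emph{complete} if the defect is zero.

Throughout, we use the notation
$$
k=|\lambda|^{1/(2m)},\qquad \Lambda_\theta=\{\lambda:\ \theta\le|\arg\lambda|\le\pi\}\quad(\theta>0),
$$
and the norms with parameter
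$$
\tn u_{l,Q}^2=\sum_{|\alpha|\le l}k^{2(l-|\alpha|)}\|D^\alpha u\|^2_{L_2(Q)},\qquad \tn u_Q=\tn u_{2m,Q}.
$$
The norm $\tn\phi_{\Gamma'}$ on $\cW(\Gamma')$ is obtained by measuring extensions in $\tn\cdot_{2m-\mu+1,G}$. For $k\ge1$, it is at most $k^{2m}\|\phi\|_{\cW(\Gamma')}$. We call $\bB^2$ \emph{uniform} if~\eqref{eqB2} also holds in the norms $\tn\cdot$, with $C$ independent of $k\ge1$.

\begin{example}\label{exGen}
The basic example is given by the conditions
$$
B_{i\mu0}u(y)+\sum_{s\ge1}(B_{i\mu s}u)(\Omega_{is}(y))=0\qquad(y\in\Gamma_i),
$$
where $\Omega_{is}$ is a diffeomorphism of a neighborhood of $\overline{\Gamma_i}$ with $\Omega_{is}(\Gamma_i)\subset G$, satisfying Condition~\ref{cTrans} at those end points that it maps to $\cK$. These conditions can be written as $\bB u=0$ (see~\cite[Sec.~1.2]{Gur}). Here $\bB^2$ is uniform, since it is composed of cut-offs, differential operators, changes of variables, and traces.
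\end{example}

\subsection{Model Problem near the Set $\cK$}

Let $K$ be the disjoint union of the angles $K_j$, and let $K^R=K\cap\{r<R\}$. We identify functions near $\cK$ with functions near the vertices of $K$. For small $t>0$ and $U(y)=u(ty)$, put
$$
(\cP_tU)(y)=t^{2m}(Pu)(ty),\qquad
(\cB_tU)_\mu(y)=t^{\mu-1}\big((\bB^0+\bB^1)u\big)_\mu(ty).
$$
On each $K^R$, the coefficients of $\cL_t=\{\cP_t,\cB_t\}$ are smooth in $t$ up to $t=0$. The limit $\cL_0$ consists of the principal parts frozen at the vertices, and it is defined on the whole of $K$. Introduce the \emph{model operator} on $L_2(K)$:
$$
\bM U=\cP_0U,\qquad \Dom\bM=\{U\in W^m(K):\ \cP_0U\in L_2(K),\ \cB_0U=0\}.
$$
The next condition is assumed only where this is stated.

\begin{condition}\label{cModel}
$\ker(\bM+I)=\{0\}$.
\end{condition}

\subsection{Known Results in Weighted Spaces}

The Kondrat'ev space $H_a^l$ on $G$ or $K$ has the norm
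$$
\Big(\sum_{|\alpha|\le l}\|\rho^{a-l+|\alpha|}D^\alpha u\|^2\Big)^{1/2},
$$
where $\rho=r$ on $K$. Its trace space is $H_a^{l-1/2}$. Let $\cH_a$ be the product of $H_a^0(K)$ and the spaces $H_a^{2m-\mu+1/2}$ on the sides of $K$. Fix a smooth function $\eta(r)$ equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. A polynomial on $K$ means a collection of polynomials, one for each angle; $|\Pi|$ denotes the sum of the moduli of the coefficients of $\Pi$. We use the following facts.

\smallskip
(F1) (\cite[Sec.~4]{Kon}). Let $\Phi\in W^l(K)$ vanish outside $K^R$. Then there is a polynomial $\Pi$ of degree at most $l-2$ such that
$$
|\Pi|+\|\Phi-\eta\Pi\|_{H^l_\delta}\le C_{\delta,R}\|\Phi\|_{W^l}\qquad\text{for all }\delta>0.
$$
If $\phi\in H_a^{l-1/2}$ on a ray, then $r^{a-l+1/2}\phi\in L_2(0,\infty)$.

\smallskip
(F2) (\cite[Lemmas~2.1--2.3]{Gur}). Suppose that $U\in W^m$, $\cP_tU\in L_2$, and $\cB_tU\in\cW$. Then $U\in W^{2m}$ away from the vertices. Its $W^{2m}$ norm on an annulus is bounded by the norms of $\cP_tU$ and $\cB_tU$ and the $L_2$ norm of $U$ on a larger annulus, uniformly for small $t\ge0$. If, moreover, $U$ has bounded support, $U\in H^0_{a-2m}$, and $\cL_tU\in\cH_a$, then $U\in H_a^{2m}$. (The dyadic proof in~\cite{Gur} is valid for every real $a$.) In addition, $\Dom\bP\subset H_a^{2m}(G)$ for $a>2m-1$.

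\smallskip
(F3) (\cite{Sk86,GurAs}). By a \emph{power function of degree $\nu$} we mean a finite sum $r^\nu\sum_l\varphi_l(\omega)\ln^lr$ with smooth $\varphi_l$. There is a set of \emph{exponents} $\nu\in\mathbb C$, finite in each vertical strip of finite width, with the following properties. If the line $\Re\nu=2m-1-a$ contains no exponent, then $\cL_0:H_a^{2m}(K)\to\cH_a$ is an isomorphism. If $a$ and $a'$ are two such weights, $U\in H^{2m}_{a'}$, and $\cL_0U\in\cH_a$, then $U$ differs from an element of $H_a^{2m}$ by a sum of power functions whose degrees are exponents lying between the two lines. Finally, for any $\nu$, the problem $\cP_0Z=0$, $(\cB_0Z)_\mu=c_\mu r^{\nu-\mu+1}$, where the $c_\mu$ are constant on each side, has a solution that is a power function of degree $\nu$.

\section{Completeness for Equations of Order $2m$}

Our first main result is the next theorem.

\begin{theorem}\label{thA}
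Let Condition~$\ref{cModel}$ hold. Then $\ind\bP\le0$. If $\ind\bP=0$, the following assertions are true.
\begin{enumerate}
\item The spectrum of $\bP$ is discrete. Each sector $\Lambda_\theta$ contains finitely many eigenvalues, and $\|\bR(\lambda)\|\le C_\theta|\lambda|$ for large $\lambda\in\Lambda_\theta$.
\item The operator $\bP$ is densely defined. The root functions of $\bP$ are complete, and so are those of $\bP^*$.
\item If $\bB^2$ is uniform, then $\|\bR(\lambda)\|\le C_\theta|\lambda|^{-1}$ for large $\lambda\in\Lambda_\theta$, and $-\bP$ generates a semigroup on $L_2(G)$ that is analytic in the right half-plane.
\end{enumerate}
\end{theorem}

\begin{remark}
Nothing is assumed about the exponents on the line $\Re\nu=m-1$, which corresponds to $W^m$. No consistency conditions are imposed on $\bB^2u$ at $\cK$.
\end{remark}

\subsection{Estimates outside the Set $\cK$}

In this subsection, $\lambda\in\Lambda_\theta$ and $k\ge1$. The positive constants $C,c$ may depend on $\theta$ but not on $\lambda$. We consider functions $u\in L_2(G)$ that belong to $W^{2m}(G(s))$ for all $s>0$ and satisfy $f=(P-\lambda)u\in L_2(G)$.

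Fix a small $c_0>0$. A disk $Q$ with center $y_0$ and radius $\ell\le c_0\rho(y_0)$ is called \emph{admissible} if either $Q\subset G$ or $y_0\in\Gamma$. Let $Q'$ be the concentric disk of radius $\ell/2$. If $k\ell$ is bounded below by a fixed positive number, then
\begin{equation}\label{eqLoc}
\tn u_{Q'\cap G}\le C\Big(\|f\|_{L_2(Q\cap G)}+\sum_\mu\tn{\Phi_\mu}_{2m-\mu+1,Q\cap G}
+k^{2m}e^{-ck\ell}\|u\|_{L_2(Q\cap G)}\Big).
\end{equation}
Here the $\Phi_\mu$ are any extensions of the components of $\bB^0u$ from $Q\cap\Gamma$; they are omitted if $Q\subset G$.

Indeed, after scaling we may take $\ell=1$. Let $X$ be the sum of the first two terms in parentheses. For bounded $k$, inequality~\eqref{eqLoc} is the usual elliptic estimate. By Condition~\ref{cEll}, the problem $\{P-\lambda,\bB^0\}$ is elliptic with a parameter in $\Lambda_\theta$. For large $k$, apply the Agranovich--Vishik estimate~\cite{AV} to $u$ multiplied by a cut-off function. For the concentric disks $Q_r$ of radius $r$ and for $kh\ge1$, this gives
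$$
\tn u_{Q_r\cap G}\le C_1X+C_1(kh)^{-1}\tn u_{Q_{r+h}\cap G},\qquad C_1\ge1.
$$
Take $h=2C_1/k$ and iterate from $r=1/2$ to $r=3/4$. It remains to note that $\tn u_{Q_{3/4}\cap G}\le C(X+k^{2m}\|u\|_{L_2(Q\cap G)})$ by the usual estimate.

\begin{lemma}\label{lExt}
Fix $q>1$. For all $s\ge1/k$, we have
\begin{equation}\label{eqExt}
\tn u_{G(qs)}\le C\big(\|f\|+\tn{(\bB^0+\bB^1)u}_{\Gamma(s)}+k^{2m}e^{-cks}\|u\|\big).
\end{equation}
Similarly, for $U\in\Dom\bM$, $z\in\Lambda_\theta$, $|z|=1$, and $s\ge1$,
\begin{equation}\label{eqExtM}
\|U\|_{W^{2m}(K\cap\{r>2s\})}\le C\big(\|(\bM-z)U\|+e^{-cs}\|U\|\big).
\end{equation}
The constants do not depend on $s$.
\end{lemma}

\begin{proof}
Cover $\overline{G(qs)}$ by disks $Q'$ whose doubles $Q$ are admissible, do not meet $\overline{\cO_s}$, have bounded overlap, and have radii comparable with their distances to $\cK$. On a boundary disk, write $\bB^0u=(\bB^0+\bB^1)u-\bB^1u$. Extend $\bB^1u$ to $Q$ by the formula that defines it.

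Suppose that the ratio of the radius of $Q$ to its distance from $\cK$ is small enough. By Condition~\ref{cTrans}, each image $\Omega_{is'}(Q)$ occurring in that formula is then a disk of comparable size whose double is admissible and lies in $G$. These doubles also have bounded overlap. Thus, the extension of $\bB^1u$ is controlled by the interior case of~\eqref{eqLoc}. Substituting this bound into~\eqref{eqLoc} for $Q$, squaring, and summing over the covering, we obtain~\eqref{eqExt}. The same argument in $K$ with $k=1$ gives~\eqref{eqExtM}.
\end{proof}

\begin{lemma}\label{lFar}
Let $0<\delta\le\varkappa_2$, and let $\bB u=0$ on $\Gamma(\delta)$. Then
\begin{equation}\label{eqFar}
\tn{\bB^2u}_\Gamma+\tn u_{G(2\delta)}\le C\big(k^{4m}\|f\|+e^{-ck}\|u\|\big),
\end{equation}
where $C,c$ depend on $\delta$. If $\bB^2$ is uniform, the factor $k^{4m}$ can be omitted.
\end{lemma}

\begin{proof}
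The interior case of~\eqref{eqLoc} gives $\tn u_{G'}\le C(\|f\|+e^{-ck}\|u\|)$. The second inequality in~\eqref{eqB2} now bounds $(\bB^0+\bB^1)u=-\bB^2u$ on $\Gamma(\varkappa_2)$. Inequality~\eqref{eqExt} with $s=\varkappa_2$ and $qs=\varkappa_1$ bounds $\tn u_{G(\varkappa_1)}$. The first inequality in~\eqref{eqB2} then bounds $\tn{\bB^2u}_\Gamma$. Finally, apply~\eqref{eqExt} with $s=\delta$ and $q=2$. (For fixed $s$, its proof is valid for all $k\ge1$.) Each of the two uses of~\eqref{eqB2} costs a factor $k^{2m}$ in general and only a constant factor in the uniform case.
\end{proof}

\subsection{Estimates near the Set $\cK$}

\begin{lemma}\label{lVertex}
There are $R_0,t_0,C>0$ such that, for $0\le t\le t_0$ and $U\in W^m(K^{R_0})$,
\begin{equation}\label{eqVertex}
\|U\|_{W^m(K^1)}\le C\big(\|\cP_tU\|_{L_2(K^{R_0})}+\|\cB_tU\|_{\cW}+\|U\|_{L_2(K^{R_0})}\big).
\end{equation}
The norm in $\cW$ is taken over the largest initial segments of the sides of $K^{R_0}$ on which $\cB_tU$ is defined.
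\end{lemma}

\begin{proof}
1) Denote the sum in parentheses by $X$ and assume that it is finite. The commutator of $\cL_t$ with $\eta$ involves only the values of $U$ on a fixed annulus. By (F2), it is bounded by $CX$ if $R_0$ is large. Replacing $U$ by $\eta U$, we may assume that $U=0$ for $r>2$.

Choose $0<\varepsilon<1/2$ such that all exponents with $|\Re\nu-m+1|\le\varepsilon$ lie on the line $\Re\nu=m-1$. Put $a=m-\varepsilon$. By (F1), a function $\phi\in W^{2m-\mu+1/2}$ supported in a fixed segment of a side can be written as
\begin{equation}\label{eqTaylor}
\phi=\eta\sum_{l=0}^{m-\mu}c_lr^l+\phi',\qquad
\|\phi'\|_{H_a^{2m-\mu+1/2}}\le C\|\phi\|_{W^{2m-\mu+1/2}}.
\end{equation}
The last assertion of (F1) has two consequences. If $\phi\in H_a^{2m-\mu+1/2}$, then all $c_l$ vanish. If $\phi\in H_\varepsilon^{m-\mu+1/2}$, then $c_l=0$ for $l<m-\mu$.

The leading coefficients of $\cL_t-\cL_0$ vanish at the vertices. Hence, for any $b$ and any $V$ vanishing for $r>2$,
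\begin{equation}\label{eqFreeze}
\|(\cL_t-\cL_0)V\|_{\cH_{b-1}}\le C_b\,t\,\|V\|_{H_b^{2m}}.
\end{equation}

2) We claim that
\begin{equation}\label{eqDecomp}
U=\eta\Pi+V,\qquad V\in H_a^{2m}(K),
\end{equation}
where $\Pi$ is a polynomial of degree at most $m-1$.

By (F1), $U=\eta\Pi_0+U'$, where $\deg\Pi_0\le m-2$ and $U'\in H^m_\varepsilon$. We have $\cP_tU'\in L_2$, and $(\cB_tU')_\mu$ belongs to both $W^{2m-\mu+1/2}$ and $H_\varepsilon^{m-\mu+1/2}$. Therefore,
$$
\cL_tU'-\{0,\ \eta c_\mu r^{m-\mu}\}\in\cH_a
$$
for some $c_\mu$ constant on each side. In particular, $\cL_tU'\in\cH_{m+\varepsilon}$, and (F2) gives $U'\in H^{2m}_{m+\varepsilon}$. By~\eqref{eqFreeze}, the last displayed relation remains true with $\cL_0$ in place of $\cL_t$.

Let $Z_0$ be a power function of degree $m-1$ with $\cL_0Z_0=\{0,c_\mu r^{m-\mu}\}$. Apply (F3) to $U'-\eta Z_0$. We obtain $U'=\eta Z+V$, where $V\in H_a^{2m}$ and $Z$ is a sum of power functions with $\Re\nu=m-1$. Since $U'$ and $V$ belong to $W^m$, so does $\eta Z$. The derivatives of $Z$ of order $m$ are sums of power functions with $\Re\nu=-1$. Such a sum is square integrable near a vertex only if it vanishes. Thus, $Z$ is a polynomial of degree at most $m-1$, and~\eqref{eqDecomp} follows.

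3) The norm of $\cL_tV=\cL_tU-\cL_t(\eta\Pi)$ in $L_2\times\cW$ is at most $C(X+|\Pi|)$. Since $\cL_tV\in\cH_a$, the polynomial terms in~\eqref{eqTaylor} vanish for its boundary components. Hence, the same bound holds for its norm in $\cH_a$. For small $t$, it follows from (F3) and~\eqref{eqFreeze} that
\begin{equation}\label{eqV}
\|V\|_{H_a^{2m}}\le C(X+|\Pi|).
\end{equation}
For $0<\delta<1$, we now have
$$
c\,\delta^m|\Pi|\le\|\Pi\|_{L_2(K^\delta)}\le\|U\|+\delta^{m+\varepsilon}\|V\|_{H_a^{2m}}
\le CX+C\delta^{m+\varepsilon}|\Pi|.
$$
Fixing a small $\delta$, we get $|\Pi|\le CX$. Together with~\eqref{eqDecomp} and~\eqref{eqV}, this proves~\eqref{eqVertex}.
\end{proof}

\begin{lemma}\label{lModel}
The number $\dim\ker(\bM-z)$ is finite and does not depend on $z\in\mathbb C\setminus[0,\infty)$.
\end{lemma}

\begin{proof}
Dilations show that $\bM$ is unitarily equivalent to $s\bM$ for every $s>0$. Let $|z|=1$, $z\ne1$. Combine~\eqref{eqExtM} for a large $s$ with a dilated version of~\eqref{eqVertex} for $t=0$. For some $R$, this yields
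$$
\|U\|_{W^m(K)}\le C\big(\|(\bM-z)U\|+\|U\|_{L_2(K^R)}\big),\qquad U\in\Dom\bM.
$$
Thus, $\bM$ is closed, and $\bM-z$ has closed range and finite-dimensional kernel for all $z\notin[0,\infty)$. On a connected open set of such points, the dimension of the kernel is constant except at isolated points~\cite[Chap.~IV, Theorem~5.31]{Kato}. It is also constant on each ray, so there are no exceptional points.
\end{proof}

\begin{lemma}\label{lApriori}
Let Condition~$\ref{cModel}$ hold. Then, for large $\lambda\in\Lambda_\theta$,
\begin{equation}\label{eqApriori}
k^{2m}\|u\|\le C\big(\|(\bP-\lambda)u\|+\tn{\bB^2u}_\Gamma\big),\qquad u\in\Dom\bP.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, there are $\lambda_n=k_n^{2m}z_n\in\Lambda_\theta$ and $u_n\in\Dom\bP$ such that $k_n\to\infty$, $z_n\to z$, $\|u_n\|=1$, and
$$
\|(\bP-\lambda_n)u_n\|+\tn{\bB^2u_n}_\Gamma=o(k_n^{2m}).
$$
For any fixed $R\ge1$, inequality~\eqref{eqExt} with $s=R/k_n$ gives
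\begin{equation}\label{eqTight}
k_n^{-2m}\tn{u_n}_{G(2R/k_n)}\le o(1)+Ce^{-cR}.
\end{equation}
Put $U_n(y)=k_n^{-1}u_n(y/k_n)$ in local coordinates. This scaling preserves the $L_2$ norm and takes $k_n^{-2m}\tn\cdot$ to the $W^{2m}$ norm. On every $K^R$, we have
$$
(\cP_{1/k_n}-z_n)U_n\to0\ \text{ in }L_2,\qquad \cB_{1/k_n}U_n\to0\ \text{ in }\cW.
$$
By Lemma~\ref{lVertex} with $t=R/k_n$, the sequence $U_n$ is bounded in $W^m(K^R)$ for every $R$. A subsequence converges to a function $U$, weakly in each $W^m(K^R)$ and strongly in each $L_2(K^R)$. Clearly, $(\cP_0-z)U=0$ and $\cB_0U=0$.

Inequality~\eqref{eqTight} with $R=1$ shows that $U\in W^m(K)$. The same inequality with a large $R$ shows that $\|U\|_{L_2(K^{2R})}\ge1/2$. Hence, $\ker(\bM-z)\ne\{0\}$, contrary to Condition~\ref{cModel} and Lemma~\ref{lModel}.
\end{proof}

\subsection{Density of the Domain. Completeness}\label{ssComplete}

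Condition~\ref{cModel} is not used in the next two lemmas. We say that a ray other than $[0,\infty)$ is \emph{subexponential} if $\bR(\lambda)$ exists for all large $\lambda$ on it and $\|\bR(\lambda)\|\le e^{o(k)}$ there.

We need a way to correct boundary values. Let $S\subset\Gamma$ be compact, and let $\phi\in\cW(\Gamma)$ be supported in $S$. Since $\bB^0$ is a Dirichlet system, there is a function $W\in W^{2m}(G)$, depending linearly and boundedly on $\phi$, such that $\bB^0W=\phi$ (see~\cite[Chaps.~1,~2]{LM}). The derivatives of $W$ of order less than $m$ vanish on $\Gamma\setminus S$. We may therefore multiply $W$ by any cut-off function equal to $1$ near $S$.

Choose the cut-off supported in a neighborhood of $S$ whose closure does not meet $\cK\cup\Sigma\cup\overline{G'}$. If $S\subset\cO_{\varkappa_1}$, take this neighborhood inside $\cO_{\varkappa_1}$. We call the resulting function $W$ a \emph{lifting} of $\phi$. It satisfies
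\begin{equation}\label{eqLift}
\bB^1W=0,\qquad \bB^2W=0\ \text{ on }\Gamma(\varkappa_2),\qquad
\bB W=\phi\ \text{ if }S\subset\cO_{\varkappa_1}.
\end{equation}
By shrinking the neighborhood, we see that a given $\phi$ has liftings with arbitrarily small $L_2$ norm.

Fix $0<\delta_0<\varkappa_2$ so small that every function $u$ supported in $\cO_{\delta_0}$ satisfies $\zeta u=u$ and $\bB u=0$ on $\Gamma(\varkappa_2)$. Note that $\bB^2u=0$ for such $u$.

\begin{lemma}\label{lDense}
If there is a subexponential ray, then $\Dom\bP$ is dense in $L_2(G)$.
\end{lemma}

\begin{proof}
Let $g\perp\Dom\bP$. If $h\in C_0^\infty(G\cap\cO_{\delta_0})$ and $W$ is a lifting of $\bB h$, then $h-W\in\Dom\bP$. Since $\|W\|$ can be arbitrarily small, $g=0$ in $G\cap\cO_{\delta_0}$.

Now take any $h\in C_0^\infty(G)$. Let $\chi$ be a smooth function vanishing near $\cK$ and equal to $1$ outside $\cO_{\delta_0/2}$. Let $W_1$ be a lifting of $\chi\bB h$, and let $W_2$ be a lifting of $\chi\bB^2W_1$. By~\eqref{eqLift}, the function $u=h-W_1+W_2\in W^{2m}(G)$ satisfies $\bB u=0$ on $\Gamma(\delta_0/2)$. The same is true of
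$$
w_\lambda=u-\bR(\lambda)(P-\lambda)u.
$$
Moreover, $(P-\lambda)w_\lambda=0$, and $\|w_\lambda\|\le e^{o(k)}$ on the given ray. By Lemma~\ref{lFar}, $w_\lambda\to0$ in $L_2(G(\delta_0))$. Hence, $(u,g)=(w_\lambda,g)\to0$, that is, $(u,g)=0$. Since $W_1$ and then $W_2$ can be chosen arbitrarily small in $L_2$, we obtain $(h,g)=0$.
\end{proof}

Suppose that the resolvent set contains a point $\lambda_0$. Put $A=\bR(\lambda_0)$ and $\tilde\lambda=\lambda-\lambda_0$. The operator $A$ maps $L_2(G)$ boundedly into $W^1(G)$. Its singular numbers therefore satisfy $s_l(A)=O(l^{-1/2})$, and $A^3$ is of trace class. For any trace class operator $T$, one has (see~\cite[Chaps.~IV,~V]{GK})
\begin{equation}\label{eqDet}
\max\big\{|\det(I-T)|,\ \|\det(I-T)\,(I-T)^{-1}\|\big\}\le\prod_l(1+s_l(T)).
\end{equation}
Thus, $\bR(\lambda)=A(I+\tilde\lambda A+\tilde\lambda^2A^2)(I-\tilde\lambda^3A^3)^{-1}$ is a ratio of entire functions of order at most $3$. The Phragm\'en--Lindel\"of principle gives the following assertion.

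\smallskip
(PL) If $(\bR(\lambda)f,g)$ is entire and is $O(|\lambda|^l)$ on each ray from a dense set of rays, then it is a polynomial of degree at most $l$. In particular, $(A^{l+2}f,g)=0$.

\smallskip
Let $\bR_D(\lambda)$ be the resolvent of the variational Dirichlet problem for $P$. By G\aa rding's inequality and Condition~\ref{cEll}, the numerical range of that problem lies in the set
\begin{equation}\label{eqNum}
\dist\big(\lambda,[0,\infty)\big)\le C(1+|\lambda|)^{1-1/(2m)}.
\end{equation}
In particular, $\|\bR_D(\lambda)\|\le Ck^{-2m}$ for large $\lambda\in\Lambda_\theta$.

\begin{lemma}\label{lComplete}
If the subexponential rays are dense, then the root functions of $\bP$ are complete, and so are those of $\bP^*$.
\end{lemma}

\begin{proof}
Let $g$ be orthogonal to the root functions of $\bP$. The principal parts of the resolvent take values in the root subspaces, so $(\bR(\lambda)f,g)$ is entire for every $f$. In the estimates below, $\lambda$ tends to infinity along a subexponential ray.

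1) Take $h\in C_0^\infty(G\cap\cO_{\delta_0})$. We show that $\bR(\lambda)h$ is bounded.

Choose $\chi_0\in C_0^\infty(G\cap\cO_{\delta_0})$ equal to $1$ near $\supp h$, and put $v=\chi_0\bR_D(\lambda)h$. By~\eqref{eqLoc}, $v$ is bounded in $W^{2m}(G)$. The function $\bB v$ is supported in a fixed compact subset of $\Gamma\cap\cO_{\varkappa_1}$. Let $W$ be its lifting, constructed with a cut-off independent of $\lambda$. Then $W$ is bounded in $W^{2m}(G)$. Choose $\chi_1\in C_0^\infty(\cO_{\varkappa_1}\setminus(\cK\cup\Sigma))$ equal to $1$ near the support of that cut-off, and set
$$
u=v-W+\chi_1\bR_D(\lambda)(P-\lambda)W.
$$
Each of the operators $\bB^0,\bB^1,\bB^2$ annihilates the last term. Therefore, $u\in\Dom\bP$, $\|u\|\le C$, and
$$
(\bP-\lambda)u=h+e_\lambda,\qquad
e_\lambda=[P,\chi_0]\bR_D(\lambda)h+[P,\chi_1]\bR_D(\lambda)(P-\lambda)W.
$$
Near the support of each commutator, the function to which it is applied solves the homogeneous equation and has zero Dirichlet data. By~\eqref{eqLoc}, $\|e_\lambda\|\le Ce^{-ck}$. Consequently, $\bR(\lambda)h=u-\bR(\lambda)e_\lambda$ is bounded.

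By (PL), $(A^2h,g)=0$. Thus, the function $g'=(A^*)^2g$ vanishes in $G\cap\cO_{\delta_0}$.

2) The root subspaces are invariant under $A$, so $g'$ is also orthogonal to them. For any $f\in L_2(G)$ and $\delta>0$, Lemma~\ref{lFar} gives
\begin{equation}\label{eqAway}
\|\bR(\lambda)f\|_{L_2(G(\delta))}=O(|\lambda|).
\end{equation}
Hence, $(\bR(\lambda)f,g')=O(|\lambda|)$, and (PL) yields $(A^*)^5g=0$. By Lemma~\ref{lDense}, $A^*$ is injective. Therefore, $g=0$.

3) If $f$ is orthogonal to the root functions of $\bP^*$, then $\bR(\lambda)f$ is entire. By~\eqref{eqAway} and (PL), $(A^3f,h)=0$ for all $h\in C_0^\infty(G)$. Hence, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thA}$]
Substitute~\eqref{eqFar} into~\eqref{eqApriori}. For large $\lambda\in\Lambda_\theta$, we obtain $\|u\|\le C|\lambda|\,\|(\bP-\lambda)u\|$. If $\bB^2$ is uniform, the same holds with $|\lambda|^{-1}$ in place of $|\lambda|$. Thus, $\bP-\lambda$ is injective and $\ind\bP\le0$. If the index is zero, then $\bP-\lambda$ is invertible, which proves assertion~1. Assertion~2 follows from Lemmas~\ref{lDense} and~\ref{lComplete}. Assertion~3 follows from the resolvent estimate and the density of the domain.
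\end{proof}

\section{Completeness Criterion for Second-Order Equations}

For $m=1$, we can decide the question of completeness without any assumption on the model problem.

\begin{theorem}\label{thB}
Let $m=1$, and let the spectrum of $\bP$ differ from $\mathbb C$. Then there is a number $\tau\in[0,\infty)$ such that
\begin{equation}\label{eqTau}
\lim_{r\to\infty}\frac{\ln\|\bR(re^{i\vartheta})\|}{\sqrt r}=\tau\sin\frac\vartheta2
\qquad\text{for almost all }\vartheta\in(0,2\pi).
\end{equation}
If $\tau=0$, the root functions of $\bP$ are complete. If $\tau>0$, their defect is infinite.
\end{theorem}

\begin{theorem}\label{thC}
Let the spectrum of $\bP$ differ from $\mathbb C$. Assume that, near each point of $\cK$, the operators $P$ and $B_{i\mu s}$, $s\ge0$, have constant coefficients and are homogeneous of orders $2m$ and $\mu-1$, respectively.
\begin{enumerate}
\item For $m=1$, the root functions of $\bP$ are complete if and only if Condition~$\ref{cModel}$ holds.
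\item For any $m$ and any uniform $\bB^2$, the operator $-\bP$ generates a strongly continuous semigroup if and only if Condition~$\ref{cModel}$ holds.
\end{enumerate}
\end{theorem}

\begin{remark}
For $m\ge2$, we do not claim that Condition~\ref{cModel} is necessary for completeness. Ordinary differential operators of higher order with irregular separated boundary conditions have complete root functions despite an exponentially growing resolvent~\cite{Shk}.
\end{remark}

\subsection{The Resolvent as a Ratio of Bounded Functions}

In this subsection, $m=1$. Dividing the nonlocal conditions by $B_{i10}$, we may assume that $\bB^0u=u|_\Gamma$. For a large $x_0$, put
$$
\mathbb H=\{p\in\mathbb C:\ \Re p>x_0\},\qquad \lambda(p)=-(p+p^{9/10})^2.
$$
For $\lambda=\lambda(p)$, we have $k\asymp|p|$ and $\Re(p+p^{9/10})\ge c|p|^{9/10}$. Hence,
\begin{equation}\label{eqArg}
|\arg\lambda|\ge ck^{-1/10}.
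\end{equation}
By~\eqref{eqNum}, we can choose $x_0$ so that $\|\bR_D(\lambda)\|\le1$ on $\lambda(\mathbb H)$. By Rouch\'e's theorem, $\lambda(\mathbb H)$ contains all large points of each sector $\Lambda_\theta$.

\begin{lemma}\label{lRatio}
If the spectrum of $\bP$ is not $\mathbb C$, then $\bR(\lambda(p))=\bN(p)/d(p)$, where the operator-valued function $\bN$ and the scalar function $d\not\equiv0$ are holomorphic and bounded in $\mathbb H$.
\end{lemma}

\begin{proof}
Choose $\lambda_0\in\lambda(\mathbb H)$ in the resolvent set, and define $A$ and $\tilde\lambda$ as in Sec.~\ref{ssComplete}. Below, $\lambda\in\lambda(\mathbb H)$ and $\theta=|\arg\lambda|$.

1) Let $Q$ be an admissible disk of radius $\ell$. Suppose that $(P-\lambda)w=0$ in $Q\cap G$ and $w=0$ on $Q\cap\Gamma$. Then
\begin{equation}\label{eqDecay}
\|w\|_{L_2(Q'\cap G)}\le Ce^{-c\theta k\ell}\|w\|_{L_2(Q\cap G)},
\end{equation}
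with constants independent of $\theta$. To see this, multiply the equation by $\psi^2\overline w$, where $0\le\psi\in C_0^\infty(Q)$, and integrate by parts. The principal symbol is positive, and $|X-\lambda Y|\ge\sin(\theta/2)(X+k^2Y)$ for $X,Y\ge0$. Therefore,
$$
\theta\big(\|\psi\nabla w\|^2+k^2\|\psi w\|^2\big)\le
C\|\psi\nabla w\|\,\|(\psi+|\nabla\psi|)w\|+C\|\psi w\|^2.
$$
It follows that $\theta k\|\psi w\|\le C\|(\psi+|\nabla\psi|)w\|$. Thus, decreasing the radius by $C'/(\theta k)$ at least halves the norm of $w$. This proves~\eqref{eqDecay}. By the usual elliptic estimates, the same bound holds for the $W^2$ norm, up to powers of $k$ and $\ell^{-1}$.

2) Put $Y_a=\prod_iH_a^{3/2}(\Gamma_i)$, where $1<a<3/2$. The exponents of the Dirichlet problem at a vertex are $\pm l\pi/\alpha$, $l\ge1$. Here $\alpha<2\pi$ is the opening of the angle after the frozen principal part is reduced to $-\Delta$. None of them lies in the strip $|\Re\nu|\le1/2$. By Kondrat'ev's theory~\cite{Kon}, the problem
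$$
(P-\lambda)w=0,\qquad w|_\Gamma=\phi\in Y_a
$$
has a unique solution $w=E_\lambda\phi\in H_a^2(G)$, and $\bR_D(\lambda)$ maps $L_2(G)$ into $H_a^2(G)$. Since $H_a^2(G)\subset L_2(G)$ and
$$
\bR_D(\lambda)=\bR_D(\lambda_0)\big(I+\tilde\lambda\bR_D(\lambda)\big),\qquad
E_\lambda=\big(I+\tilde\lambda\bR_D(\lambda)\big)E_{\lambda_0},
$$
both families are holomorphic and bounded by powers of $k$ in these spaces. The operators $\bB^1,\bB^2:H_a^2(G)\to Y_a$ are bounded; for $\bB^2$, this follows from the embedding $\cW(\Gamma)\subset Y_a$, $a>1$.

Fix $1<a<a'<3/2$. Call a family of operators \emph{thin} if, for every $L$, its members lie within distance $C_Lk^{-L}$ of operators of rank at most $C_Lk^{4/5}\ln k$. Sums of thin families are thin, and so are their products with polynomially bounded families. Put
$$
S_1=\bB^1E_\lambda,\qquad S_2=\bB^2E_\lambda,\qquad S=S_1+S_2.
$$
We will prove that $S^2:Y_a\to Y_{a'}$ is thin.

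3) First, we show that $S_1:Y_a\to Y_{a'}$ is thin. Cover $\Sigma\setminus\cK$ by disks $Q_n'$ whose doubles $Q_n\subset G$ are admissible and have radii $\ell_n$ comparable with their distances to $\cK$. Boundedly many disks suffice at each dyadic scale. Take $\psi_n\in C_0^\infty(Q_n')$ such that $|D^\alpha\psi_n|\le C_\alpha\ell_n^{-|\alpha|}$ and $\sum\psi_n=1$ near $\Sigma\setminus\cK$. For $w=E_\lambda\phi$, we have $\bB^1w=\bB^1\sum\psi_nw$. It suffices to approximate $\sum\psi_nw$ in $H^2_{a'}(G)$. Given $L'>1$, divide the disks into three groups.

The terms with $\ell_n<k^{-L'}$ have total norm at most $Ck^{-L'(a'-a)}\|w\|_{H_a^2}$.

The terms with $\ell_n>k^{-4/5}$ decay faster than any power of $k$. Indeed, $\theta k\ell_n\ge ck^{1/10}$ by~\eqref{eqArg}, and step~1 applies.

There remain $O(\ln k)$ disks. Rescale each of them to unit size. The spectral parameter then has modulus at most $k^{2/5}$, and interior estimates give $\|\psi_nw\|_{W^l}\le C_lk^{l/5}\|w\|_{L_2(Q_n)}$ in the new variables, for every $l$. Expand $\psi_nw$ in a Fourier series on a square, keep the frequencies not exceeding $k^{2/5}$, and multiply by a cut-off function supported in $Q_n$ and equal to $1$ on $Q_n'$. This approximation has rank $O(k^{4/5})$. Its error in $W^2$ is at most $C_lk^{(4-l)/5}\|w\|_{L_2(Q_n)}$. In the original variables, the error in $H_{a'}^2$ is at most $C_lk^{(4-l)/5}\|w\|_{H_a^2}$.

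Since $L'$ and $l$ are arbitrary, $S_1$ is thin.

4) Take $\chi\in C_0^\infty(\cO_{\varkappa_1})$ equal to $1$ near $\overline{\cO_{\varkappa_2}}$. By step~1 in $G'$ and the second inequality in~\eqref{eqB2}, the norm of $(1-\chi)S_2$ decays faster than any power of $k$. The function $E_\lambda\chi\phi$ has zero Dirichlet data near $\overline{G(\varkappa_1)}$. By step~1 and the first inequality in~\eqref{eqB2}, the norm of $S_2\chi$ decays in the same way. Hence, so does the norm of $S_2^2=S_2\chi S_2+S_2(1-\chi)S_2$. It follows that
$$
S^2=S_1S+S_2S_1+S_2^2:\ Y_a\to Y_{a'}
$$
is thin.

5) Let $u=\bR(\lambda)f$. By (F2), $u\in H_a^2(G)$. Uniqueness for the Dirichlet problem gives $u=\bR_D(\lambda)f+Ju$, where $J=-E_\lambda(\bB^1+\bB^2)$. We also have $u=Af+\tilde\lambda Au$. Iterating these identities, we obtain
$$
u=(I+J+J^2)\bR_D(\lambda)f+J^3u,\qquad
u=\sum_{l=1}^4\tilde\lambda^{l-1}A^lf+\tilde\lambda^4A^4u.
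$$
Substitute the second identity into the term $J^3u$. Then
$$
(I-T(\lambda))\bR(\lambda)=Z(\lambda),\qquad T(\lambda)=(\tilde\lambda^4J^3A)\,A^3,
$$
where $T$ and $Z$ are holomorphic, polynomially bounded families of operators on $L_2(G)$. The family $T$ is holomorphic in the trace norm, and $T(\lambda_0)=0$.

The operator $A:L_2(G)\to H_a^2(G)$ is bounded by the closed graph theorem, and $J^3=-E_\lambda S^2(\bB^1+\bB^2)$. Hence, $\tilde\lambda^4J^3A$ is thin on $L_2(G)$. Therefore, $s_{n+l}(T)\le Cs_l(A^3)$ for all $l\ge1$, with some $n\le Ck^{4/5}\ln k$. This implies
$$
\sum_l\ln\big(1+s_l(T)\big)\le Ck^{4/5}\ln^2k\le C|p|^{9/10}.
$$
By~\eqref{eqDet}, the functions
$$
d(p)=e^{-C'p^{9/10}}\det(I-T),\qquad \bN(p)=d(p)(I-T)^{-1}Z
$$
have the required properties if $C'$ is large.
\end{proof}

\subsection{Exponential Type and Defect}

For a bounded holomorphic function $F$ in $\mathbb H$ with values in a Banach space, put
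$$
\sigma(F)=-\limsup_{x\to+\infty}x^{-1}\ln\|F(x)\|.
$$
The Phragm\'en--Lindel\"of principle shows that, for $t\ge0$, the inequality $\sigma(F)\ge t$ is equivalent to
\begin{equation}\label{eqType}
\|F(p)\|\le e^{-t(\Re p-x_0)}\sup_{\mathbb H}\|F\|,\qquad p\in\mathbb H.
\end{equation}
In particular, $\sigma(F)<\infty$ if $F\not\equiv0$. For a scalar function $F\not\equiv0$, Hayman's theorem~\cite[Lecture~15]{Lev} states that
\begin{equation}\label{eqHay}
\ln|F(p)|=-\sigma(F)\Re p+o(|p|)
\end{equation}
as $p\to\infty$ outside a union of disks $|p-p_n|<r_n$ with $\sum r_n/|p_n|<\infty$.

\begin{proof}[Proof of Theorem~$\ref{thB}$]
1) Take $\bN$ and $d$ from Lemma~\ref{lRatio} and set
$$
\tau=\sigma(d)-\sigma(\bN),\qquad X_t=\{f\in L_2(G):\ \sigma(\bN f)\ge t\}.
$$
By~\eqref{eqType}, $f\in X_t$ if and only if $\|\bN(p)f\|\le e^{-t(\Re p-x_0)}\|f\|\sup\|\bN\|$ in $\mathbb H$. Hence, $X_t$ is a closed subspace, and it equals $L_2(G)$ if and only if $t\le\sigma(\bN)$.

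By Baire's theorem, there is an $f$ with $\sigma(\bN f)=\sigma(\bN)$. In the same way, there is a $g$ such that $F=(\bN f,g)$ satisfies $\sigma(F)=\sigma(\bN)$. Apply~\eqref{eqHay} to $F$ and $d$, and apply~\eqref{eqType} to $\bN$. Outside the exceptional disks, we obtain
$$
\ln\|\bR(\lambda(p))\|=\tau\Re p+o(|p|).
$$
Since $|\lambda'(p)|\le C|\lambda(p)|/|p|$, the angles subtended at the origin by the images of these disks have a finite sum. By the Borel--Cantelli lemma, almost every ray meets only finitely many of the images. This proves~\eqref{eqTau}.

For a fixed nonzero $u\in\Dom\bP$, we have $\|u\|\le\|\bR(\lambda)\|(\|\bP u\|+|\lambda|\,\|u\|)$. Therefore, $\tau\ge0$.

2) If $\tau=0$, then almost every ray is subexponential, and Lemma~\ref{lComplete} gives completeness.

3) Suppose that the defect is finite. We prove that $\tau=0$. Put $X=X_{\sigma(d)}$. If $f$ is a root function, then $\bR(\lambda)f\to0$ as $\lambda\to\infty$, so $f\in X$. Thus, $X$ has finite codimension. It is invariant under $A$, because $A$ commutes with $\bN(p)$.

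Let $q$ be the characteristic polynomial of the operator induced by $A$ on $L_2(G)/X$. Then $q(A)f\in X$ for all $f$. The identity $\bR(\lambda)A=\tilde\lambda^{-1}(\bR(\lambda)-A)$ implies
$$
q(\tilde\lambda^{-1})\,\bN(p)f=\bN(p)q(A)f+O(|d(p)|),\qquad p\to\infty.
$$
Moreover, $|q(\tilde\lambda^{-1})|\ge c|\lambda|^{-\deg q}$ for large $\lambda$. Hence, $\sigma(\bN f)\ge\sigma(d)$ for all $f$. This means that $X=L_2(G)$, and therefore $\tau\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thC}$]
In both assertions, sufficiency follows from Theorem~\ref{thA}. Suppose that Condition~\ref{cModel} fails. By Lemma~\ref{lModel}, for every $z\ne1$ with $|z|=1$, there is a function $U\in\ker(\bM-z)$ with $\|U\|=1$.

Let $\chi$ be a cut-off function equal to $1$ near $\cK$ and supported in a sufficiently small neighborhood of $\cK$ inside $\cO_{\delta_0}$. Put $v(y)=k\chi(y)U(ky)$ and $\lambda=k^{2m}z$. Then $\|v\|\to1$ as $k\to\infty$, and $\bB^2v=0$. Since the operators coincide with the model ones near $\cK$, the functions $(P-\lambda)v$ and $\bB v$ vanish in a fixed neighborhood of $\cK$. They involve $U$ only at points with $r\ge ck$. By~\eqref{eqExtM},
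$$
\|(P-\lambda)v\|+\|\bB v\|_{\cW(\Gamma)}\le Ce^{-ck}.
$$
Subtracting a lifting of $\bB v$, we obtain functions $u\in\Dom\bP$ such that $\|u\|\to1$ and $\|(\bP-\lambda)u\|\le Ce^{-c'k}$.

Thus, on every ray other than $[0,\infty)$, the resolvent is exponentially large at all distant points where it exists. This rules out a strongly continuous semigroup. For $m=1$, it also gives $\tau>0$, so the defect is infinite by Theorem~\ref{thB}.
\end{proof}

\section{Applications to Bitsadze--Samarskii Problems}

\subsection{Isometric Transformations}

In the model problem of Bitsadze and Samarskii, the transformation is a shift. For all transformations that are isometric near $\cK$, Condition~\ref{cModel} turns out to be automatic. Below, $\mathsf K_\nu$ is the Macdonald function.

\begin{corollary}\label{corIso}
Let $m=1$, let the principal part of $P$ equal $-\Delta$ at the points of $\cK$, and let all homothety coefficients in Condition~$\ref{cTrans}$ equal $1$. Then, whatever the coefficients of $\bB^1$ and the operator $\bB^2$, either $\ind\bP<0$ or all assertions of Theorem~$\ref{thA}$ hold. In particular, the root functions are complete whenever the spectrum is not $\mathbb C$.
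\end{corollary}

\begin{proof}
We verify Condition~\ref{cModel}. The relations $\cB_0U=0$ act on each circle $r=\mathrm{const}$ separately. They express the values at the end points $\pm\omega_j$ through the values at interior points. Let $\mathcal A$ be the operator $-d^2/d\omega^2$ on $\bigoplus_jL_2(-\omega_j,\omega_j)$ with these conditions.

Seek a solution of $(\mathcal A-z)\varphi=\psi$ as the solution of the Dirichlet problem plus a combination of the $2N$ functions $\exp(-\sqrt{-z}\,|\omega\mp\omega_j|)$. As $z\to\infty$ in $\Lambda_\theta$, the Dirichlet solution tends to zero uniformly, and the matrix of the system for the coefficients tends to the identity. Hence, $(\mathcal A-z)^{-1}\psi\to0$ in $\Lambda_\theta$. By Cramer's rule, this resolvent is a ratio of entire functions of finite order. If all Riesz projections of $\mathcal A$ annihilate $\psi$, then $(\mathcal A-z)^{-1}\psi$ is entire, and the Phragm\'en--Lindel\"of principle gives $\psi=0$.

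Suppose that $0\ne U\in\ker(\bM+I)$. Then $(r\partial_r)^2U-r^2U=\mathcal AU$. There is an eigenvalue $\nu^2$ of $\mathcal A$ whose Riesz projection $\Pi$ does not annihilate $U$. Let $V=(\mathcal A-\nu^2)^l\Pi U$, where $l$ is the largest integer for which this function is not identically zero. Then
$$
(r\partial_r)^2V=(r^2+\nu^2)V,
$$
and both $V$ and $\partial_rV$ are square integrable with respect to $r\,dr$. Integrability at infinity forces $V=\mathsf K_\nu(r)\varphi$ with $\varphi\ne0$. However, $\int_0^1|\mathsf K_\nu'(r)|^2r\,dr=\infty$ for every $\nu\in\mathbb C$, a contradiction.
\end{proof}

\subsection{A Uniquely Solvable Problem with Infinite Defect}

\begin{example}\label{exInc}
Let $G$ be a smooth convex domain whose boundary is straight near two points $g_1$ and $g_2$. Introduce smooth coordinates $(x,\omega)\in\mathbb R\times[0,\pi]$ on $\overline G\setminus\{g_1,g_2\}$ such that $(e^{-|x|},\omega)$ are polar coordinates centered at $g_1$ for large negative $x$ and at $g_2$ for large positive $x$. Let $\varrho(x)>0$ be a smooth function equal to $e^{-|x|}$ for large $|x|$. The operator $P=-\varrho^{-2}(\partial_x^2+\partial_\omega^2)$ has smooth coefficients on $\overline G$ and equals $-\Delta$ near $g_1$ and $g_2$. Impose the conditions
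\begin{equation}\label{eqEx}
u(x,0)=b\,u(x+h,\pi/2),\qquad u(x,\pi)=0,
\end{equation}
where $b\in\mathbb C$ and $h\in\mathbb R$. This is a special case of Example~\ref{exGen}, with homothety coefficients $e^h$ at $g_1$ and $e^{-h}$ at $g_2$.

A function vanishing for $\omega=\pi$ belongs to $W^1(G)$ if and only if it belongs to $W^1$ in the strip $\mathbb R\times(0,\pi)$. If $f\in L_2(G)$, then $\varrho^2f$ belongs to $L_2$ in the strip. Subtract the solution of the Dirichlet problem and take the Fourier transform in $x$. The equation for the trace at $\omega=0$ becomes multiplication by
$$
\beta_h(\xi)=1-\frac{be^{ih\xi}}{2\cosh(\pi\xi/2)}.
$$
Thus, $\bP$ is invertible if $\beta_h$ has no real zeros. For $h=0$, Corollary~\ref{corIso} now shows that the root functions are complete for every $b\in\mathbb C\setminus[2,\infty)$.

Take $b=3$ and $h=1$ instead. The curve $\beta_1(\xi)$ meets $(-\infty,0]$ only for $\xi=0$, where it crosses the real axis transversally at $-1/2$. Hence, $\bP$ is invertible. Moreover, $\beta_1$ and $\beta_{-1}$ have opposite winding numbers, each of modulus one.

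The model problem splits into two problems in a half-plane, corresponding to $\epsilon=1$ and $\epsilon=-1$. Put $\phi(x)=U|_{r=e^x,\,\omega=0}$. By the Poisson formula for $\Delta U=U$, the nonlocal condition becomes $\phi=3T_\epsilon\phi$, where
$$
(T_\epsilon\phi)(x)=\int_{\mathbb R}\frac{R\,\mathsf K_1(R)}{2\pi\cosh(x+\epsilon-x')}\,\phi(x')\,dx',
\qquad R^2=e^{2(x+\epsilon)}+e^{2x'}.
$$
The function $R\,\mathsf K_1(R)$ differs from the indicator of the quadrant $x,x'<0$ by $O(e^{-|\max(x,x')|})$. Therefore, up to a Hilbert--Schmidt operator, $I-3T_\epsilon$ is the direct sum of the identity on $L_2(0,\infty)$ and the Wiener--Hopf operator on $L_2(-\infty,0)$ with symbol $\beta_\epsilon$. The index of the latter equals the winding number of its symbol, up to a fixed sign~\cite{Kr}. For one of the two values of $\epsilon$, the index is $1$. For that value, the equation $\phi=3T_\epsilon\phi$ has a nonzero solution in $L_2(\mathbb R)$.

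The equation shows that $\phi\in W^1(\mathbb R)$ and that $\phi$ decays faster than any exponential as $x\to+\infty$. Hence, $\phi(\ln r)\cos(\omega/2)$ belongs to $W^1$ in the half-plane, and so does the Poisson integral $U$ of its boundary values. Thus, Condition~\ref{cModel} fails.

By Theorems~\ref{thB} and~\ref{thC}, \emph{for $b=3$ and $h=1$, the problem $Pu=f$ with conditions~\eqref{eqEx} has a unique generalized solution for every $f\in L_2(G)$ and has discrete spectrum, but the closed span of its root functions has infinite codimension.}
\end{example}

\begin{thebibliography}{99}

\bibitem{Kel} M.~V.~Keldysh, ``On the eigenvalues and eigenfunctions of certain classes of non-self-adjoint equations,'' \emph{Dokl. Akad. Nauk SSSR}, \textbf{77} (1951), 11--14.

\bibitem{Ag} S.~Agmon, ``On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems,'' \emph{Comm. Pure Appl. Math.}, \textbf{15} (1962), 119--147.

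\bibitem{BS} A.~V.~Bitsadze and A.~A.~Samarskii, ``On some simple generalizations of linear elliptic boundary problems,'' \emph{Dokl. Akad. Nauk SSSR}, \textbf{185} (1969), 739--740.

\bibitem{Sk86} A.~L.~Skubachevskii, ``Elliptic problems with nonlocal conditions near the boundary,'' \emph{Math. USSR-Sb.}, \textbf{57} (1987), 293--316.

\bibitem{SkBook} A.~L.~Skubachevskii, \emph{Elliptic Functional Differential Equations and Applications}, Birkh\"auser, Basel, 1997.

\bibitem{GurBook} P.~L.~Gurevich, ``Elliptic problems with nonlocal boundary conditions and Feller semigroups,'' \emph{J. Math. Sci.}, \textbf{182} (2012), 255--440.

\bibitem{Gur} P.~L.~Gurevich, ``Generalized solutions of nonlocal elliptic problems,'' \emph{Math. Notes}, \textbf{77} (2005); arXiv:1404.5156.

\bibitem{Sk82} A.~L.~Skubachevskii, ``On the spectrum of some nonlocal elliptic boundary value problems,'' \emph{Math. USSR-Sb.}, \textbf{45} (1983), 543--553.

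\bibitem{Sk89} A.~L.~Skubachevskii, ``Eigenvalues and eigenfunctions of some nonlocal boundary value problems,'' \emph{Differ. Equ.}, \textbf{25} (1989), 101--108.

\bibitem{PS} V.~V.~Pod'yapol'skii and A.~L.~Skubachevskii, ``On the completeness and basis property for a system of root functions of strongly elliptic functional-differential operators,'' \emph{Russian Math. Surveys}, \textbf{51} (1996), 1220--1222.

\bibitem{KLPT} D.~Krej\v ci\v r\'ik, V.~Lotoreichik, K.~Pankrashkin, and M.~Tu\v sek, ``Spectral analysis of the multi-dimensional diffusion operator with random jumps from the boundary,'' arXiv:2006.14392.

\bibitem{GS} P.~L.~Gurevich and A.~L.~Skubachevskii, ``On the Fredholm and unique solvability of nonlocal elliptic problems in multidimensional domains,'' \emph{Trans. Moscow Math. Soc.} (2007); arXiv:1404.6903.

\bibitem{EKS} Yu.~V.~Egorov, V.~A.~Kondrat'ev, and B.-W.~Schulze, ``Completeness of eigenfunctions of an elliptic operator on a manifold with conical points,'' \emph{Russ. J. Math. Phys.}, \textbf{8} (2001), 267--274.

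\bibitem{GKM} J.~B.~Gil, T.~Krainer, and G.~A.~Mendoza, ``Resolvents of elliptic cone operators,'' \emph{J. Funct. Anal.}, \textbf{241} (2006), 1--55.

\bibitem{GurInd} P.~L.~Gurevich, ``On the index instability for some nonlocal elliptic problems,'' arXiv:1405.0367.

\bibitem{Mar} V.~A.~Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, Basel, 1986.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., Providence, 1969.

\bibitem{VL} S.~M.~Verduyn Lunel, ``A sharp version of Henry's theorem on small solutions,'' \emph{J. Differential Equations}, \textbf{62} (1986), 266--274.

\bibitem{BY} A.~D.~Baranov and D.~V.~Yakubovich, ``Completeness and spectral synthesis of nonselfadjoint one-dimensional perturbations of selfadjoint operators,'' \emph{Adv. Math.}, \textbf{302} (2016), 740--798.

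\bibitem{Kon} V.~A.~Kondrat'ev, ``Boundary value problems for elliptic equations in domains with conical or angular points,'' \emph{Trudy Moskov. Mat. Obshch.}, \textbf{16} (1967), 209--292.

\bibitem{GurAs} P.~L.~Gurevich, ``Asymptotics of solutions for nonlocal elliptic problems in plane angles,'' \emph{J. Math. Sci.}, \textbf{120} (2004), 1295--1312.

\bibitem{AV} M.~S.~Agranovich and M.~I.~Vishik, ``Elliptic problems with a parameter and parabolic problems of general type,'' \emph{Russian Math. Surveys}, \textbf{19}:3 (1964), 53--157.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, Berlin, 1972.

\bibitem{Shk} A.~A.~Shkalikov, ``The completeness of eigenfunctions and associated functions of an ordinary differential operator with irregular separated boundary conditions,'' \emph{Funct. Anal. Appl.}, \textbf{10} (1976), 305--316.

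\bibitem{Lev} B.~Ya.~Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., Providence, 1996.

\bibitem{Kr} M.~G.~Krein, ``Integral equations on a half-line with kernel depending upon the difference of the arguments,'' \emph{Uspekhi Mat. Nauk}, \textbf{13}:5 (1958), 3--120.

\end{thebibliography}
\end{document}
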